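\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\muhat}{\widehat{\mu}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\area}{area}

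\begin{document}

\title[Minimal valuations on K3 surfaces]{Minimal valuations and Newton--Okounkov bodies on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we prove the valuative form of Nagata's conjecture for very general K3 surfaces of odd genus, with no restriction on the type of the valuation. As a consequence we determine the Newton--Okounkov bodies of these surfaces along all exceptional divisors in very general position.

The Newton--Okounkov bodies of a line bundle \cite{LM} record how its sections vanish along flags. K\"uronya and Lozovanu \cite{KL} showed that their shape near the origin decides whether the line bundle is locally positive. To measure how positive it is, one has to find the far end of the body, and this is difficult already on surfaces. Let $L$ be an ample line bundle on a smooth projective surface $X$, and let $\nu$ be a valuation centered at a point. The number in question is
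\[
\muhat_L(\nu)\ =\ \sup\Big\{\frac{\nu(s)}{k}\ \Big|\ k\geq 1,\ 0\neq s\in H^0(X,kL)\Big\}.
\]
A dimension count gives $\muhat_L(\nu)\geq\sqrt{L^2/\vol(\nu)}$, see \cite{BKMS}. The valuation is called \emph{minimal} if equality holds. For instance, the order of vanishing at $x$ is minimal exactly when the Seshadri constant $\varepsilon(L;x)$ equals $\sqrt{L^2}$.

The projective plane shows what to expect. Take the monomial valuation with weights $(1,t)$ in very general local coordinates. For $t=2$ the tangent line prevents minimality, and for $t=5$ the osculating conic does. Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg \cite{DHKRS} conjectured that there are no such curves once $t\geq 8+1/36$, and showed that this implies Nagata's conjecture. The corresponding convex bodies are studied in \cite{CFKLRS}. Galindo, Monserrat and Moyano-Fern\'andez \cite{GMM} extended the conjecture to valuations with arbitrarily many Puiseux pairs.

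Nagata's conjecture has recently been proved by OpenAI \cite{OAI}, and Tevelev \cite{Tev} observed that the proof gives minimality for rational $t>9$. Rollenske \cite{Rol} raised the same question for other polarized surfaces. He treated monomial valuations on several rational and ruled surfaces, and deduced that the order of vanishing at a very general point is minimal on very general K3 surfaces of degrees $2$ and $4$. Cao \cite{Cao} computed all multipoint Seshadri constants of very general surfaces of degree at least four in $\PP^3$. All of these results concern monomial valuations.

Our main result deals with all valuations. Write $R=\CC[[u,v]]$. A valuation $\nu$ of $R$ and a formal chart $\varphi\colon\widehat{\sO}_{X,x}\xrightarrow{\sim}R$ give a valuation $\nu_\varphi=\nu\circ\varphi$ on $X$. Thus $\nu$ fixes the type of the singularity, and $\varphi$ fixes its position.

\begin{theoremA}
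Let $d$ be a positive multiple of $4$, and let $\nu$ be a real valuation of $R$ of positive volume, for example any divisorial or quasi-monomial valuation centered at the maximal ideal. If $(X,L)$ is a very general primitively polarized K3 surface of degree $d$ and $\varphi$ is a very general formal chart on $X$, then $\nu_\varphi$ is minimal:
\[
\muhat_L(\nu_\varphi)\ =\ \sqrt{d/\vol(\nu)}.
\]
\end{theoremA}

In contrast with the plane, there is no exceptional range. Since there are only countably many dual graphs, a single very general $X$ carries minimal divisorial valuations with every dual graph. The theorem also holds for very general surfaces in $\PP^3$ whose degree is a multiple of $4$ (Corollary~\ref{cor:P3}).

In terms of convex geometry we obtain the following.

\begin{theoremB}
In the situation of Theorem A, suppose that $\nu_\varphi=\ord_E$, where $E$ is the last exceptional curve of a sequence of point blow-ups $\pi\colon Y\to X$. Put $\mu=\sqrt{d/\vol(\nu)}$. Then for every $q\in E$ the Newton--Okounkov body $\Delta_{(E,q)}(\pi^*L)$ is the triangle with vertices
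\[
(0,0),\qquad (\mu,\,c),\qquad (\mu,\,c+d/\mu)
\]
for some $c\geq 0$. One has $c=0$ for all but finitely many $q$.
\end{theoremB}

Moving the infinitely near points apart produces boundary points of nef cones. The \emph{multiplicity sequence} of a divisorial valuation lists its values on the maximal ideals of its successive centers.

\begin{theoremC}
Let $(X,L)$ be a very general primitively polarized K3 surface of degree $d\in 4\ZZ$, and let $(m_1,\dots,m_r)$ be the multiplicity sequence of a divisorial valuation. On the blow-up $\pi$ of $X$ at $r$ very general points, the square-zero class
\[
\pi^*L-\sqrt{\frac{d}{m_1^2+\dots+m_r^2}}\ \sum_{i=1}^r m_iE_i
\]
is nef. In particular, the Seshadri constant of $L$ at $r$ very general points is $\sqrt{d/r}$ for all $r\geq1$.
\end{theoremC}

The proof of Theorem A has two steps. First we specialize $X$ to a Kummer surface and let the abelian surface degenerate. Even theta functions then converge to Laurent polynomials supported, up to a small error, in multiples of a triangle. This triangle can be sheared by an arbitrary real number. Such limits of theta functions go back to Mumford \cite{Mum}, and the idea of exploiting a free real parameter in them comes from \cite{OAI,Tev}. Finite maps are used to transport minimality in \cite{Rol,Cao}.

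For a monomial valuation one can select a good shear and solve the resulting interpolation problem explicitly. We know of no such computation for a valuation with several Puiseux pairs, and the second step replaces it by a connectedness argument. Each triangle is obstructed by at most one irreducible curve, each curve obstructs an open set of shears, and no curve obstructs all of them. Since the real line is connected, some triangle is unobstructed. The uniqueness of the obstructing curve is a familiar consequence of B\'ezout's theorem, compare \cite{DHKRS}. Regions of triangles that share a negative curve are studied, for the order of vanishing, in \cite{GGK}.

Two problems are not settled here. We prove nothing for K3 surfaces of degree $d\equiv 2 \pmod 4$, and nothing about the range $8+1/36\leq t<9$ of the conjecture for the plane. In both cases we lack a suitable family of triangles.

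Section 1 sets up notation and proves a local intersection inequality. Section 2 contains the connectedness argument. Theorem A is proved in Section 3, and Theorems B and C in Section 4.

\section{Notation and preliminaries}

\subsection{Valuations}
We work over $\CC$. Let $\fm$ be the maximal ideal of $R=\CC[[u,v]]$. By a \emph{valuation of $R$} we mean a valuation $\nu\colon R\setminus\{0\}\to\RR_{\geq0}$ that is trivial on $\CC^*$ and satisfies
\[
\nu(\fm):=\min\{\nu(u),\nu(v)\}>0 .
\]
For $t>0$ the ideal $\fa_t=\{f\mid \nu(f)\geq t\}$ contains $\fm^{\lceil t/\nu(\fm)\rceil}$. The \emph{volume} of $\nu$ is
\[
\vol(\nu)\ =\ \lim_{t\to\infty}\frac{\dim R/\fa_t}{t^2/2};
\]
see \cite{ELS}, and \cite[Section 3]{LM} for the existence of the limit. The inclusion above yields
\begin{equation}\label{eq:vol}
\nu(\fm)^2\,\vol(\nu)\ \leq\ 1 .
\end{equation}
Quasi-monomial valuations have positive volume. From now on $\nu$ is a fixed valuation of $R$ with $\vol(\nu)>0$.

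\begin{lemma}\label{lem:bezout}
If $f,g\in\fm$ generate an $\fm$-primary ideal, then
\[
\dim R/(f,g)\ \geq\ \vol(\nu)\,\nu(f)\,\nu(g).
\]
\end{lemma}

\begin{proof}
Take positive integers $i,j$, and put $I=(f^i,g^j)$ and $t=\min\{i\nu(f),j\nu(g)\}$. Then $I^m\subseteq\fa_{mt}$ for every $m$. As $I$ is generated by a regular sequence,
\[
\binom{m+1}{2}\,ij\,\dim R/(f,g)\ =\ \dim R/I^m\ \geq\ \dim R/\fa_{mt}.
\]
Letting $m\to\infty$ gives $\dim R/(f,g)\geq\vol(\nu)\,t^2/(ij)$. Now let $i/j$ tend to $\nu(g)/\nu(f)$.
\end{proof}

\subsection{Very general charts}
A \emph{formal chart} on a surface $X$ consists of a smooth point $x\in X$ and an isomorphism of $\CC$-algebras $\varphi\colon\widehat\sO_{X,x}\to R$. For each $N$, the truncations of charts modulo $\fm^N$ form a smooth irreducible variety $J_N(X)$. A statement holds for a \emph{very general} chart if it holds whenever, for every $N$, the truncation avoids a certain countable union of proper closed subsets of $J_N(X)$. Such charts exist because $\CC$ is uncountable.

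Let $L$ be a line bundle on a projective surface $X$. A chart and a local trivialization of $L$ give linear maps
\[
e_{k,t}\colon H^0(X,kL)\longrightarrow R/\fa_t .
\]
The kernel of $e_{k,t}$ consists of the sections with $\nu_\varphi\geq t$, so it does not depend on the trivialization. If $L$ is nef and big, comparing the dimensions of source and target gives
\begin{equation}\label{eq:lower}
\muhat_L(\nu_\varphi)\ \geq\ \sqrt{L^2/\vol(\nu)} .
\end{equation}

\begin{remark}\label{rem:open}
If $\fm^N\subseteq\fa_t$, then $e_{k,t}$ depends only on the truncation of $\varphi$ modulo $\fm^N$. Consider a flat family of pairs $(X,L)$ over a reduced base, with $h^0(X,kL)$ constant. Locally on the relative space of truncated charts, $e_{k,t}$ is then a map of vector bundles, and its injectivity is an open condition. This holds in the Zariski topology for algebraic families, and in the classical topology for analytic ones.
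\end{remark}

\subsection{K3 surfaces}
We use the following standard facts \cite{Huy}. The primitively polarized K3 surfaces of degree $d$ are the fibers of a smooth projective family over an irreducible variety, and the very general one has $\Pic X=\ZZ L$.

If $H$ is a nef and big line bundle on a K3 surface $S$, then $kH$ has no higher cohomology for $k\geq1$. If moreover $H$ is primitive, then $(S,H)$ has a smooth $19$-dimensional local deformation space. The very general member of this family has Picard group $\ZZ H$, and $H$ is ample on it.

\subsection{Newton--Okounkov bodies}\label{ss:NO}
Let $D$ be a nef and big divisor on a smooth projective surface, $E$ a smooth irreducible curve, and $q\in E$. Write $\Delta$ for $\Delta_{(E,q)}$. We need the following facts, in which $t\geq 0$ and $D-tE$ is big.
\begin{enumerate}
\item The part of $\Delta(D)$ with first coordinate at least $t$ is $\Delta(D-tE)+(t,0)$, by \cite[Proposition 1.6]{KL}. Its area is $\frac12\vol(D-tE)$, by \cite{LM}.
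\item The body $\Delta(D-tE)$ contains the origin if and only if $q$ is not in the restricted base locus $\mathbf{B}_-(D-tE)$, by \cite[Theorem A]{KL}.
\item The locus $\mathbf{B}_-(D-tE)$ is the support of the negative part of $D-tE$. It does not contain $E$, by \cite[Lemma 4.3]{KL}.
\end{enumerate}

\section{Unobstructed triangles}

In this section we solve a toric version of the problem. Fix an integer $n\geq1$, and put
\[
d=4n,\qquad \mu=\sqrt{d/\vol(\nu)} .
\]
For $s\in\RR$ consider the triangle
\[
T_s\ =\ \Big\{(a,b)\in\RR^2\ \Big|\ sa\leq b\leq 1+\big(s+\tfrac1n\big)a,\quad a\leq n\Big\}.
\]
It has a vertical side of length $2$ on the line $a=n$, and the opposite vertex is $(-n,-sn)$. Hence $2\area(T_s)=d$ for all $s$.

For a non-zero Laurent polynomial $f=\sum c_{ab}\,y^az^b$ with Newton polygon $N(f)$, define
\begin{equation}\label{eq:deg}
\deg_s f\ =\ \frac12\Big(\max_{N(f)}\,(sa-b)\ +\ \max_{N(f)}\,\big(b-(s+\tfrac1n)a\big)\ +\ \max_{N(f)}\,\frac an\Big).
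\end{equation}
The three linear forms in \eqref{eq:deg} are outer normals of $T_s$. They add up to zero, and their maxima on $T_s$ are $0,1,1$. It follows that $\deg_sf$ is the least $\lambda\geq0$ such that $N(f)$ lies in a translate of $\lambda T_s$. Since $N(fg)=N(f)+N(g)$, we also have
\begin{equation}\label{eq:add}
\deg_s(fg)\ =\ \deg_sf+\deg_sg .
\end{equation}

After interchanging $u$ and $v$ if necessary, we may assume that $\nu(v)=\nu(\fm)$. We regard Laurent polynomials as elements of $R$ by putting $y=1+u$ and $z=1+v$.

\begin{theorem}\label{thm:triangle}
There is a real number $s$ such that $\nu(f)\leq\mu\deg_sf$ for every non-zero $f\in\CC[y^{\pm1},z^{\pm1}]$.
\end{theorem}

For an irreducible Laurent polynomial $f$, let
\[
U_f\ =\ \{s\in\RR\mid \nu(f)>\mu\deg_sf\}
\]
be the set of shears that it obstructs. This set is open by \eqref{eq:deg}, and it does not change if $f$ is multiplied by a unit. If $U_f$ is non-empty, then $\nu(f)>0$, so that $f(1,1)=0$.

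\begin{lemma}\label{lem:disjoint}
If $f$ and $g$ are irreducible and not associated, then $U_f\cap U_g=\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $s\in U_f\cap U_g$. The polynomials $f$ and $g$ have finitely many common zeros in $(\CC^*)^2$, and $(1,1)$ is one of them. By Bernstein's theorem \cite{Ber}, the number of these zeros, counted with multiplicity, is at most the mixed area $\operatorname{MV}(N(f),N(g))$. Here the normalization is $\operatorname{MV}(P,P)=2\area(P)$. Mixed area is monotone and invariant under translations, so
\[
\dim R/(f,g)\ \leq\ d\cdot\deg_sf\cdot\deg_sg .
\]
On the other hand, Lemma~\ref{lem:bezout} gives
\[
\dim R/(f,g)\ \geq\ \vol(\nu)\nu(f)\nu(g)\ >\ \vol(\nu)\,\mu^2\deg_sf\cdot\deg_sg\ =\ d\cdot\deg_sf\cdot\deg_sg .
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:proper}
There is no irreducible $f$ with $U_f=\RR$.
\end{lemma}

\begin{proof}
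Let $w$ be the length of the projection of $N(f)$ to the $a$-axis. By \eqref{eq:deg} we have $\deg_sf=sw/2+O(1)$ as $s\to+\infty$. So $U_f=\RR$ forces $w=0$, which means that $f$ is a unit times a polynomial in $z$. Being irreducible and zero at $(1,1)$, it is then associated to $z-1$. But $\deg_s(z-1)=1/2$, and \eqref{eq:vol} gives
\[
\nu(z-1)\ =\ \nu(\fm)\ \leq\ \frac1{\sqrt{\vol(\nu)}}\ \leq\ \sqrt{\frac{n}{\vol(\nu)}}\ =\ \frac\mu2 .
\]
Thus $U_{z-1}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $f$ run through the irreducible Laurent polynomials up to units. By the two lemmas, the sets $U_f$ are pairwise disjoint proper open subsets of $\RR$. Since $\RR$ is connected, they do not cover it. For $s$ outside their union, the inequality $\nu(f)\leq\mu\deg_sf$ holds for all irreducible $f$. Both sides vanish on units and are additive on products, by \eqref{eq:add}. Hence the inequality holds for all $f$.
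\end{proof}

\begin{remark}\label{rem:triangle}
Lemma~\ref{lem:disjoint} holds for the degree defined by any convex polygon, but the additivity \eqref{eq:add} is special to triangles. This is why the next section uses Kummer surfaces, whose limits include triangles. For abelian surfaces the analogue of Theorem A is false: on a very general principally polarized abelian surface the Seshadri constant is $4/3<\sqrt2$, see \cite{Ste}.
\end{remark}

\section{Minimal valuations on K3 surfaces}

We now transfer Theorem~\ref{thm:triangle} to K3 surfaces. The numbers $n$, $d$ and $\mu$ are as in Section 2.

\begin{theorem}\label{thm:main}
Let $(X,L)$ be a very general primitively polarized K3 surface of degree $d$, and let $\varphi$ be a very general formal chart on $X$. Then $\muhat_L(\nu_\varphi)=\mu$.
\end{theorem}

We begin with the Kummer surfaces to which $X$ will be specialized. Let $\Lambda=n\ZZ\oplus\ZZ$. For a symmetric complex $2\times2$ matrix $\tau$ with positive definite imaginary part, put
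\[
A_\tau=\CC^2/(\ZZ^2+\tau\Lambda).
\]
Let $M$ be the line bundle on $A_\tau$ whose sections are the $\ZZ^2$-periodic holomorphic functions on $\CC^2$ with
\[
\theta(\zeta+\tau\ell)=\exp\big(-\pi i\,\ell^{T}\tau\ell-2\pi i\,\ell\cdot\zeta\big)\,\theta(\zeta)\qquad\text{for all }\ell\in\Lambda .
\]
It is a symmetric ample line bundle of type $(1,n)$, so $M^2=2n$.

The involution $\zeta\mapsto-\zeta$ acts by a sign on the fiber of $M$ at each two-torsion point. It therefore acts trivially on these fibers of $M^{\otimes2}$, and $M^{\otimes2}$ descends to $A_\tau/\pm1$. Let $H$ be the pull-back of the descended bundle to the minimal resolution $S_\tau$, which is a K3 surface. Then $H$ is nef and big, and $H^2=4n=d$.

The class $H$ is primitive. Indeed, primitivity is a topological condition and the space of matrices $\tau$ is connected, so we may take $\tau$ diagonal. In that case the second coordinate axis defines an elliptic curve of $M$-degree one through the origin. Its image in $S_\tau$ has $H$-degree one.

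The space $H^0(S_\tau,kH)$ consists of the even sections of $M^{\otimes 2k}$. It has the basis
\begin{equation}\label{eq:theta}
\theta_O(\zeta)\ =\ \sum_{m\in O}\exp\Big(\frac{\pi i}{2k}\,m^{T}\tau m+2\pi i\,m\cdot\zeta\Big),
\end{equation}
where $O$ runs through the finitely many orbits in $\ZZ^2$ of the group of maps $m\mapsto\pm m+2k\ell$ with $\ell\in\Lambda$.

The next lemma will locate the dominant terms of these series. Let $\Gamma$ be the group of maps $p\mapsto\pm p+2\ell$ of $\RR^2$, with $\ell\in\Lambda$.

\begin{lemma}\label{lem:cell}
Let $s\in\RR$ and $\epsilon>0$. There are a positive definite real matrix $Q$ and a vector $\rho\in\RR^2$ with the following property. If $h(p)=\frac12p^TQp-\rho\cdot p$, then the set
\[
P\ =\ \{p\in\RR^2\mid h(p)\leq h(\gamma p)\ \text{for all }\gamma\in\Gamma\}
\]
is contained in a translate of $(1+\epsilon)T_s$.
\end{lemma}

\begin{proof}
Put $\sigma=2s+1/n$, and take
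\[
Q=\begin{pmatrix}K&-\sigma\\-\sigma&2\end{pmatrix},\qquad\rho=(-s,1),
\]
where $K>\sigma^2/2$ will be chosen large. For $p=(a,b)$ one computes
\begin{align*}
h(-p)-h(p)&=2\,(b-sa),\\
h\big((0,2)-p\big)-h(p)&=2\,\big(1+(s+\tfrac1n)a-b\big),\\
h\big(p-(2n,0)\big)-h(p)&=2n\,(Kn-Ka+\sigma b-s).
\end{align*}
All three differences are non-negative on $P$. The first two inequalities define the cone with vertex $(-n,-sn)$ spanned by the two non-vertical sides of $T_s$. The third reads
\[
a\ \leq\ n+\frac{\sigma b-s}{K}.
\]
For large $K$ it cuts a triangle off this cone, and the vertices of that triangle converge to those of $T_s$ as $K\to\infty$. So for large $K$ the set $P$ lies in the dilate of $T_s$ by the factor $1+\epsilon$ with center $(-n,-sn)$.
\end{proof}

\begin{proposition}\label{prop:kummer}
Let $k\geq1$ and $t>k\mu$. There are a matrix $\tau$ and a chart on $S_\tau$, given by holomorphic local coordinates, for which $e_{k,t}\colon H^0(S_\tau,kH)\to R/\fa_t$ is injective.
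\end{proposition}

\begin{proof}
Choose $s$ as in Theorem~\ref{thm:triangle}, and $\epsilon>0$ with $(1+\epsilon)k\mu<t$. Let $Q$, $\rho$, $h$ and $P$ be as in Lemma~\ref{lem:cell}. For a real parameter $\lambda\geq1$, put
\[
\tau=2i\lambda Q,\qquad \zeta=-i\lambda\rho+(w_1,w_2),\qquad y=e^{2\pi iw_1},\qquad z=e^{2\pi iw_2}.
\]
Then \eqref{eq:theta} becomes
\[
\theta_O\ =\ \sum_{m\in O}e^{-2\pi\lambda k\,h(m/k)}\;y^{m_1}z^{m_2}.
\]
As $Q$ is positive definite, the function $h(m/k)$ attains its minimum $h_O$ over $O$ on a non-empty finite subset $O_{\min}$. By dominated convergence,
\[
e^{2\pi\lambda k\,h_O}\,\theta_O\ \longrightarrow\ f_O:=\sum_{m\in O_{\min}}y^{m_1}z^{m_2}\qquad\text{as }\lambda\to\infty,
\]
uniformly on compact subsets of $(\CC^*)^2$.

The Laurent polynomials $f_O$ have disjoint supports, so they are linearly independent. The set $\frac1kO$ is a $\Gamma$-orbit, and therefore $O_{\min}\subseteq kP$. Thus every non-zero linear combination $f$ of the $f_O$ has $\deg_sf\leq(1+\epsilon)k$. By the choice of $s$,
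\[
\nu(f)\ \leq\ (1+\epsilon)k\mu\ <\ t .
\]
In other words, the images of the $f_O$ in $R/\fa_t$ are linearly independent.

These images depend linearly on finitely many Taylor coefficients at $(1,1)$, and Taylor coefficients converge. Hence for large $\lambda$ the functions $\theta_O$, expanded at $\zeta=-i\lambda\rho$ in the coordinates $u=y-1$ and $v=z-1$, are linearly independent modulo $\fa_t$. Fix such a $\lambda$. The independence persists if the center of the expansion is moved slightly, so we may assume that the center is not a two-torsion point of $A_\tau$. Then $u$ and $v$ are local coordinates at the corresponding point of $S_\tau$, and they give the required chart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\geq1$ and a rational number $t>k\mu$. Take $(S_\tau,H)$ and a chart as in Proposition~\ref{prop:kummer}, and extend the coordinates to the local deformation family of $(S_\tau,H)$. Since $kH$ has no higher cohomology, Remark~\ref{rem:open} shows that $e_{k,t}$ remains injective on all nearby fibers. Among these fibers are primitively polarized K3 surfaces of degree $d$.

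Now let $\mathcal X\to B$ be a family over an irreducible variety whose fibers are all the primitively polarized K3 surfaces of degree $d$. Choose $N$ with $\fm^N\subseteq\fa_t$. The relative space $J_N(\mathcal X/B)$ of truncated charts is smooth over $B$, with irreducible fibers. By the previous paragraph and Remark~\ref{rem:open}, the map $e_{k,t}$ is injective on a non-empty Zariski open subset $W_{k,t}$ of this space. The image of $W_{k,t}$ in $B$ is open and dense.

There are countably many pairs $(k,t)$. So for very general $(X,L)$, every $W_{k,t}$ meets the corresponding variety $J_N(X)$ in a dense open subset, and a very general chart $\varphi$ on $X$ lies in all of them. Then $\nu_\varphi(f)<t$ for all $0\neq f\in H^0(X,kL)$ and all rational $t>k\mu$. This means that $\muhat_L(\nu_\varphi)\leq\mu$. The opposite inequality is \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:P3}
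Let $Z\subseteq\PP^3$ be a very general surface of degree $d=4n$, and let $\varphi$ be a very general formal chart on $Z$. Then $\nu_\varphi$ is minimal for $\sO_Z(1)$.
\end{corollary}

\begin{proof}
Let $(X,L)$ be as in Theorem~\ref{thm:main}. Since $\Pic X=\ZZ L$ and $d\geq4$, the line bundle $L$ is very ample \cite{SD}. Four general sections define a finite birational morphism from $X$ onto a surface $Z_0\subseteq\PP^3$ of degree $d$. This morphism is a local isomorphism at the center of a very general chart on $X$, so that chart is also a chart on $Z_0$. Moreover, $H^0(Z_0,\sO_{Z_0}(k))$ embeds in $H^0(X,kL)$. Hence $e_{k,t}$ is injective on $Z_0$ whenever $t>k\mu$.

The number $h^0(Z,\sO_Z(k))$ is the same for all surfaces $Z$ of degree $d$. The pairs consisting of such a surface and a truncated chart at a smooth point form an irreducible variety, smooth over the space of surfaces. We conclude by Remark~\ref{rem:open} and \eqref{eq:lower}, as in the proof of Theorem~\ref{thm:main}.
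\end{proof}

\section{Newton--Okounkov bodies and nef classes}

In this section we deduce Theorems B and C. Let $(X,L)$ and $\varphi$ be as in Theorem~\ref{thm:main}, with $\Pic X=\ZZ L$, and assume that $\nu$ is divisorial with value group $\ZZ$.

Let $\pi\colon Y\to X$ be obtained by blowing up the successive centers $p_1,\dots,p_r$ of $\nu_\varphi$. Then $\nu_\varphi=\ord_E$, where $E$ is the last exceptional curve. Write $E_i$ for the total transform on $Y$ of the $i$-th exceptional curve, and put $m_i=\nu_\varphi(\fm_{p_i})$. We recall three classical facts, for which see \cite{GMM} and the references there.
\begin{enumerate}
\item[(a)] For a curve $C\subseteq X$ one has $\nu_\varphi(C)=\sum m_i\mult_{p_i}C$, where $\mult_{p_i}C$ is the multiplicity at $p_i$ of the strict transform.
\item[(b)] The divisor $-\sum m_iE_i$ has degree one on $E$, and degree zero on the other $\pi$-exceptional curves.
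\item[(c)] $\vol(\nu)=1/\sum m_i^2$.
\end{enumerate}

The first statement below is Theorem B. For the plane, the link between minimality and triangular bodies can be found in \cite{CFKLRS,GMMN}.

\begin{theorem}\label{thm:bodies}
For every $q\in E$, the body $\Delta=\Delta_{(E,q)}(\pi^*L)$ is a triangle with vertices $(0,0)$, $(\mu,c)$ and $(\mu,c+d/\mu)$, where $c\geq0$. One has $c=0$ for all but finitely many $q$.
\end{theorem}

\begin{proof}
The body $\Delta$ contains the origin because $\pi^*L$ is nef. By Theorem~\ref{thm:main}, its projection to the first axis is $[0,\mu]$. Write
\[
\Delta=\{(t,b)\mid 0\leq t\leq\mu,\ \alpha(t)\leq b\leq\beta(t)\},
\]
with $\alpha$ convex and $\beta$ concave, and put $\delta=\beta-\alpha$.

Vanishing to order at least $kt$ along $E$ imposes at most $\dim R/\fa_{kt}$ conditions on $H^0(X,kL)$. Hence $\vol(\pi^*L-tE)\geq d-\vol(\nu)t^2$. The function $\delta$ is concave and non-negative, so \S\ref{ss:NO}(1) gives
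\[
\frac{t\,\delta(t)}{2}\ \leq\ \int_0^t\delta\ =\ \frac{d-\vol(\pi^*L-tE)}{2}\ \leq\ \frac{\vol(\nu)\,t^2}{2}
\]
for $0<t<\mu$. Thus $\delta(t)\leq\vol(\nu)\,t$. Both sides of this inequality have integral $d/2$ over $[0,\mu]$, so they are equal.

A concave function and a convex function whose difference is affine are both affine. Therefore $\Delta$ is a triangle with a vertex at the origin. The opposite side is vertical, of length $\vol(\nu)\mu=d/\mu$.

Finally, by \S\ref{ss:NO}(3) the locus $\mathbf{B}_-(\pi^*L-\frac\mu2E)$ meets $E$ in finitely many points. If $q$ is not one of them, then $(\mu/2,0)\in\Delta$ by \S\ref{ss:NO}(1) and (2). This forces $c=0$.
\end{proof}

\begin{proposition}\label{prop:nef}
Let $\kappa=\sqrt{d/\sum m_i^2}$. The divisor $D=\pi^*L-\kappa\sum m_iE_i$ is nef on $Y$.
\end{proposition}

\begin{proof}
By (b), $D$ has non-negative degree on the exceptional curves. Every other irreducible curve on $Y$ is the strict transform $\widetilde C$ of a curve $C\in|kL|$, for some $k\geq1$. By (c) we have $\kappa\mu=d$. So (a) and Theorem~\ref{thm:main} give
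\[
D\cdot\widetilde C\ =\ kd-\kappa\,\nu_\varphi(C)\ \geq\ kd-k\kappa\mu\ =\ 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
There are countably many multiplicity sequences. Choose one valuation for each of them, and take $X$ very general for all of these valuations.

Sequences of $r$ possibly infinitely near points of $X$ are parametrized by a smooth irreducible variety, which carries a smooth projective family of the corresponding blow-ups \cite{Kle}. The sequences of distinct points form a dense open subset. The classes $\pi^*L$ and $E_i$ are defined on the whole family. By Proposition~\ref{prop:nef}, the class $\pi^*L-\kappa\sum m_iE_i$ is nef on one fiber. Since ampleness is open in families, this class is nef on the very general fiber.

The sequence $(1,\dots,1)$ of length $r$ belongs to the monomial valuation with weights $(1,r)$. In this case the nef class has square zero and equal coefficients $\sqrt{d/r}$, which gives the statement on Seshadri constants.
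\end{proof}

\end{document}
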